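\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{{\mathrm e}}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sN}{{\mathscr N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Uniform stability: a short proof]{A short proof of analyticity and
uniform stability in the inverse singular Sturm--Liouville problem}
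\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hryniv's theorem that a real potential in
$W_2^{s-1}(0,1)$, $s\in[0,1]$, is an analytic and Lipschitz continuous
function of its two spectra on bounded sets of uniformly separated data.
The primitive of the potential is written as a composition of two
everywhere convergent power series and one Neumann series. The same
argument covers reconstruction from one spectrum and the norming constants.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the recovery of a real potential $q$, possibly a
distribution, in the equation
\[
   -y''+qy=\la y,\qquad 0<x<1,
\]
from the eigenvalues $\la_1<\la_2<\dots$ for the boundary conditions
$y(0)=y(1)=0$ and the eigenvalues $\mu_1<\mu_2<\dots$ for the conditions
$y(0)=y'(1)=0$. That two spectra determine $q$ was discovered by
Borg~\cite{Bo}. For square integrable potentials the possible spectra are
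described in~\cite[Thm.~3.4.1]{Ma}, and we shall use the following part of
that description.

\begin{thmA}
If $\mu_1<\la_1<\mu_2<\la_2<\dots$ and the sequences $(\la_n-\pi^2n^2)$ and
$(\mu_n-\pi^2(n-\frac12)^2)$ belong to $\ell_2$, then $(\la_n)$ and
$(\mu_n)$ are the two spectra of some real $q\in L_2(0,1)$.
\end{thmA}

Uniform stability means a Lipschitz estimate for the inverse mapping whose
constant depends only on bounds for the data. Savchuk and
Shkalikov~\cite{SS} obtained it for $q\in W_2^{s-1}(0,1)$ with $s>0$, where
the direct mapping is a compact perturbation of a linear one.
Hryniv~\cite{H} proved analyticity and uniform stability for all
$s\in[0,1]$, the endpoint $s=0$ included. More recently, the method of
spectral mappings has produced uniform estimates for non-self-adjoint and
higher-order problems with regular coefficients~\cite{B1,B2}; see
also~\cite{BC} for singular potentials and boundary conditions containing
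the spectral parameter. We know of no proof for the whole range $s\in[0,1]$
other than that of~\cite{H}.

That proof passes from two spectra to norming constants and then solves the
Gelfand--Levitan equation. It relies on transformation operators for singular
potentials, uniform bounds for a family of Riesz bases, an implicit function
argument for zeros of entire functions, and nonlinear interpolation between
the separately treated cases $s=0$ and $s=1$.

Our aim is to prove the same theorem without any of these tools. Put
$\om_{2n}=\sqrt{\la_n}$ and $\om_{2n-1}=\sqrt{\mu_n}$. We show that the
primitive $\si$ of $q$ is given by
\begin{align}
   g(x)&=\sum_{n=1}^\infty(-1)^n\,\frac{\cos\pi nx-\cos2\om_nx}{x},
      \label{eq:g}\\
   F(x)&=(\tanh_*g)(1-x),\qquad \tanh_*g=g-\tfrac13\,g*g*g+\cdots,
      \label{eq:F}\\
   \si(x)&=F(x)-\langle F_x,(I+H_{F_x})^{-1}F_x\rangle ,
      \label{eq:si}
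\end{align}
where $F_x$ is a translate of $F$ and $H_F$ is the Hankel operator with
kernel $F(t+\xi)$. The first two steps are entire mappings in $W_2^s(0,1)$.
The third one preserves $W_2^s(0,1)$ because $x$ enters it only through a
translation. Separation of the eigenvalues is needed for a single
inequality, $\|H_F\|\le\theta<1$. The only results of inverse spectral
theory that we quote are Theorem~A, the classical Marchenko equation
(Theorem~B below), and the uniqueness theorems which make the inverse
mappings well defined.

Several of the ingredients have a history. The reduction of the two-spectra
problem to scattering on the half-line is due to Marchenko and
Ostrovskii~\cite{MO}, \cite[Sect.~3.4]{Ma}; Marchenko equations for singular
potentials were studied in~\cite{FHMP}. The bound for $H_F$ is a version of
the Helson--Szeg\H{o} argument~\cite{HS}. Reading a Weyl function as a
Laplace transform modulo exponentially small terms is familiar from Simon's
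work~\cite{Si}. The expansion in Lemma~\ref{lem:g} is adapted
from~\cite[App.~C]{H}, and we use analytic mappings in the manner
of~\cite{PT,SS}.

Section~\ref{sec:pre} states the results. Formula~\eqref{eq:si} is studied
in Section~\ref{sec:mar}, and the main theorem is proved in
Section~\ref{sec:two}. Section~\ref{sec:norm}, which is not needed for the
main theorem, treats the norming constants. Two appendices contain
elementary estimates of power series and of canonical products.

\emph{Notations.} We write $W^s$ for the complex space $W_2^s(0,1)$ and
$\|\cdot\|_s$ for its norm~\eqref{eq:norm}. Further,
\begin{gather*}
   \langle u,v\rangle:=\int_0^1uv\,dx,\qquad
   (u*v)(x):=\int_0^xu(x-t)v(t)\,dt,\\
   \hat u(z):=\int_0^\infty u(x)\re^{2\ri zx}\,dx;
\end{gather*}
note that $\langle\cdot,\cdot\rangle$ is bilinear. If
$\psi(\zeta)=\sum_{k\ge1}a_k\zeta^k$, then
$\psi_*u:=\sum_{k\ge1}a_ku^{*k}$, with $u^{*k}$ the $k$-th convolution
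power. A mapping between complex Banach spaces is called \emph{entire} if it
is analytic everywhere and bounded on bounded sets; by the Cauchy inequality
it is then Lipschitz continuous on bounded sets. The constants in
$\lesssim$ and $\asymp$ depend only on the fixed parameters
$s,h,h',r,r',\theta,R$.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{The operators}
Let $\si\in L_2(0,1)$ be real and $q=\si'$. Following~\cite{SS99}, we put
$y^{[1]}:=y'-\si y$ and understand the equation $-y''+qy=z^2y$ as the system
\begin{equation}\label{eq:sys}
   y'=\si y+y^{[1]},\qquad (y^{[1]})'=-\si y^{[1]}-(\si^2+z^2)y .
\end{equation}
The boundary conditions $y(0)=y(1)=0$ and $y(0)=y^{[1]}(1)=0$ define two
self-adjoint operators with simple discrete spectra $(\la_n)$ and $(\mu_n)$.
We call $\si$ \emph{regular} if $\si\in W^1$ and $\si(1)=0$, that is, if
$\si(x)=-\int_x^1q$ with $q\in L_2(0,1)$. The two spectra are then those of
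Theorem~A.

\subsection{Spectral data}\label{ssec:data}
Let $y(x,z)$ solve~\eqref{eq:sys} with $y(0,z)=0$ and $y^{[1]}(0,z)=z$. The
entire functions
\[
   S(z):=y(1,z),\qquad C(z):=y^{[1]}(1,z)/z
\]
are odd and even respectively, and real on $\bR$. For regular $\si$ it is
classical (see~\cite{Ma,PT}) that
\begin{gather}
   |S(z)-\sin z|+|C(z)-\cos z|=O\bigl(\re^{|\im z|}/|z|\bigr),
      \qquad z\to\infty,\label{eq:as}\\
   S(z)=z\prod_{n=1}^\infty\frac{\la_n-z^2}{\pi^2n^2},\qquad
   C(z)=\prod_{n=1}^\infty\frac{\mu_n-z^2}{\pi^2(n-\frac12)^2}.
      \label{eq:prod}
\end{gather}
When $\la_1>0$, the \emph{norming constants} are
$\al_n:=\|y(\cdot,\sqrt{\la_n})\|_0^{-2}$.

The two spectra determine a real $\si\in L_2(0,1)$
uniquely~\cite[Sect.~4]{HM2}, and $(\la_n)$ together with $(\al_n)$
determine it up to an additive constant~\cite{HM1}.

If $\si_j\to\si$ in $L_2(0,1)$, then the coefficients of~\eqref{eq:sys}
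converge in $L_1(0,1)$. By Gronwall's lemma, solutions with given initial
data converge uniformly in $x$ and locally uniformly in $z$. Hurwitz's
theorem then shows that the eigenvalues for $\si$ are exactly the finite
limits of eigenvalues for $\si_j$; the corresponding norming constants
converge as well.

\subsection{Main results}
We write
\begin{equation}\label{eq:rho}
   \om_n=\frac{\pi n}2+\rho_n,\qquad
   \rho_n=\int_0^1f(x)\sin\pi nx\,dx,
\end{equation}
and identify the two spectra with the function $f$. These formulae extend
$\om_n$ and $\rho_n$ to odd sequences on $\bZ$, and
$\sum_{n\in\bZ}|\rho_n|^2=\|f\|_0^2$. Let $\sN^s(h,r)$ be the set of real
$f\in W^s$ such that
\[
   \|f\|_s\le r,\qquad \om_1\ge1,\qquad
   \om_{n+1}-\om_n\ge h\quad(n\in\bN).
\]
A mapping on such a set is \emph{analytic} if it extends analytically to a
complex neighbourhood of the set. The main theorem is~\cite[Thm.~2.1]{H}.

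\begin{theorem}\label{thm:two}
Let $s\in[0,1]$, $h\in(0,\pi/2)$, and $r>0$. Every $f\in\sN^s(h,r)$
represents the two spectra of a unique real $\si\in W^s$, and the mapping
\[
   \sN^s(h,r)\ni f\mapsto\si\in W^s
\]
is analytic and Lipschitz continuous.
\end{theorem}

\begin{remark}
In~\cite{H} the data are also measured by the norm of $(\rho_n)$ in
$\hat\ell_2^s$. This is the space $\ell_2^s$ with the norm
$(\sum_{n\ge1}n^{2s}|\rho_n|^2)^{1/2}$, enlarged for $s\ge\frac12$ by the
sequences of sine coefficients of $x$ and $1-x$. The linear mapping
$(\rho_n)\mapsto f$ is bounded from $\ell_2^s$ into $W^s$ for $s=0,1$, hence
for all $s\in[0,1]$, and therefore also from $\hat\ell_2^s$ into $W^s$. Thus
our statements imply those for the sequence norm.
\end{remark}

For the second problem only $\om_{2n}=\sqrt{\la_n}$ are given. Let
$\sL^s(h,r)$ be the set of real $f\in W^s$ such that $\|f\|_s\le r$,
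$\om_2\ge1$, and $\rho_{2n-1}=0$, $\om_{2n+2}-\om_{2n}\ge h$ for $n\in\bN$.
Write $\al_n=2+\be_n$, and let $\sA^s(h',r')$ be the set of real sequences
$\be=(\be_n)$ of norm at most $r'$ in $\ell_2^s$ with all $\al_n\ge h'$. We
fix the additive constant in $\si$ by the condition
\begin{equation}\label{eq:const}
   y_0^{[1]}(0)=-y_0(0),
\end{equation}
where $y_0$ is a nontrivial solution of~\eqref{eq:sys} with $z=0$ and
$y_0(1)=0$. Since $\la_1>0$, we have $y_0(0)\ne0$, so exactly one primitive
of $q$ satisfies~\eqref{eq:const}. The next result is~\cite[Thm.~2.2]{H}.

\begin{theorem}\label{thm:norm}
Let $s\in[0,1]$, $h\in(0,\pi)$, $h'\in(0,2)$, and $r,r'>0$. Every
$(f,\be)\in\sL^s(h,r)\times\sA^s(h',r')$ represents the Dirichlet spectrum
and the norming constants of a unique real $\si\in W^s$ subject
to~\eqref{eq:const}, and the mapping $(f,\be)\mapsto\si\in W^s$ is analytic
and Lipschitz continuous on this set.
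\end{theorem}

\section{Solution of the inverse problem via the Marchenko
equation}\label{sec:mar}

Extend $F\in L_2(0,1)$ by zero to $(1,\infty)$, put $F_x(t):=F(x+t)$ for
$x\ge0$, and define an operator in $L_2(0,1)$ by
$(H_Fu)(t):=\langle F_t,u\rangle$. Clearly,
\begin{equation}\label{eq:H}
   |(H_Fu)(t)|\le\|F\|_0\|u\|_0,\qquad
   \langle H_Fu,v\rangle=\langle F,u*v\rangle,
\end{equation}
and $H_{F_x}u=(H_Fu)_x$. In particular, $\|H_{F_x}\|\le\|H_F\|\le\|F\|_0$.
If $\|H_F\|<1$, we may therefore set
\[
   Q(F):=\langle F,(I+H_F)^{-1}F\rangle,\qquad
   \Sigma(F)(x):=F(x)-Q(F_x),
\]
so that~\eqref{eq:si} reads $\si=\Sigma(F)$. For regular $\si$ this formula
comes from the following classical result~\cite[Sects.~3.1, 3.2]{Ma}.

\begin{thmB}
Let $q\in L_2(0,\infty)$ be real and of compact support. Let $J(z)$ be the
value at $x=0$ of the solution of $-y''+qy=z^2y$ that equals
$\re^{\ri zx}$ for large $x$, and assume that $J(z)\ne0$ for $\im z\ge0$.
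Then the $L_2$ Fourier transform
\[
   \Omega(x):=\frac1{2\pi}\int_\bR
      \Bigl(1-\frac{J(-z)}{J(z)}\Bigr)\re^{\ri zx}\,dz
\]
is continuous for $x>0$, and there is a continuous kernel $K$ such that
$2K(x,x)=\int_x^\infty q$ and
\[
   K(x,t)+\Omega(x+t)+\int_x^\infty K(x,\xi)\Omega(\xi+t)\,d\xi=0,
   \qquad 0<x\le t.
\]
\end{thmB}

\begin{lemma}\label{lem:reg}
Let $\si$ be regular, $\mu_1>0$, and $0<a\le C^2+S^2\le b$ on $\bR$. Then
there is $G\in L_2(0,\infty)$ with
\begin{equation}\label{eq:G}
   \hat G(z)=\re^{2\ri z}-\frac{C(z)+\ri S(z)}{C(z)-\ri S(z)},
   \qquad\im z>0,
\end{equation}
and the function $F(x):=G(1-x)$, $0<x<1$, satisfies
\[
   \|H_F\|\le1-a/b,\qquad \si=\Sigma(F).
\]
\end{lemma}

\begin{proof}
Extend $q=\si'$ by zero to $(1,\infty)$. Evaluating the Wronskian of
$y(\cdot,z)$ and the solution in Theorem~B at $x=0$ and $x=1$, we find
\[
   J(z)=\re^{\ri z}\bigl(C(z)-\ri S(z)\bigr).
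\]
On the real line $J(-z)=\overline{J(z)}$ and $|J|^2=C^2+S^2>0$. If $J(z)=0$
with $\im z>0$, then $z^2$ is an eigenvalue of the self-adjoint Dirichlet
problem on the half-line, so that $z=\ri\kappa$ with $\kappa>0$. This is
impossible, as $C(\ri\kappa)>0$ and $-\ri S(\ri\kappa)>0$
by~\eqref{eq:prod}. Since $J=1+O(1/z)$ for $\im z\ge0$ by~\eqref{eq:as}, the
function $1/J$ is analytic and bounded in the upper half-plane.

The right-hand side of~\eqref{eq:G} equals
$\re^{2\ri z}(1-J(-z)/J(z))$. It is analytic for $\im z\ge0$ and is $O(1/z)$
there by~\eqref{eq:as}. Hence it lies in the Hardy space $H^2$, and $G$
exists by the Paley--Wiener theorem. Fourier inversion gives
\[
   F(x)=\frac1\pi\int_\bR\Bigl(1-\frac{\bar J}J\Bigr)\re^{2\ri zx}\,dz
       =2\Omega(2x),\qquad x>0,
\]
where both sides vanish for $x>1$.

Take $u,v\in L_2(0,1)$, extended by zero. Both $(1-aJ^{-2})\hat u$ and
$\hat v$ belong to $H^2$, so their product has zero integral over $\bR$.
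By~\eqref{eq:H} and Plancherel's theorem,
\[
   \langle H_Fu,v\rangle
   =\frac1\pi\int_\bR\Bigl(1-\frac{\bar J}J\Bigr)\hat u\hat v\,dz
   =-\frac1\pi\int_\bR\frac{\bar J}J\Bigl(1-\frac a{|J|^2}\Bigr)
       \hat u\hat v\,dz .
\]
The last expression is at most $(1-a/b)\|u\|_0\|v\|_0$ in modulus, which
proves the bound for $H_F$.

Finally, fix $x\in(0,1)$ and put $k(t):=2K(x,x+2t)$. The equation of
Theorem~B becomes $k+F_x+H_{F_x}k=0$ on $[0,1]$, so that
$k=-(I+H_{F_x})^{-1}F_x$. At $t=0$ it gives
$\si(x)=-k(0)=F(x)+\langle F_x,k\rangle=\Sigma(F)(x)$.
\end{proof}

\begin{lemma}\label{lem:Sigma}
Let $s\in[0,1]$. The mapping $\Sigma$ is analytic from the open set
$\{F\in W^s:\|H_F\|<1\}$ into $W^s$, and it is Lipschitz continuous on each
of the sets
\[
   \sD^s(\theta,R):=\{F\in W^s:\ \|H_F\|\le\theta,\ \|F\|_s\le R\},
   \qquad\theta<1,\quad R>0.
\]
\end{lemma}

\begin{proof}
We first show that $\|\Sigma(F)\|_s\lesssim1$ on $\sD^s(\theta,R)$. For
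$s=0$ this follows from $|Q(F_x)|\le R^2/(1-\theta)$. Put
\[
   \Delta_F(\de):=\|F(\cdot+\de)-F\|_{L_2(0,1-\de)} .
\]
In view of~\eqref{eq:norm}, all other $s$ are covered by the estimate
\begin{equation}\label{eq:mod}
   |Q(F_x)-Q(F_{x+\de})|\lesssim\de+\Delta_F(\de),
   \qquad 0\le x\le1-\de .
\end{equation}

To prove it, write $A:=F_x$, $B:=F_{x+\de}$, $u:=(I+H_A)^{-1}A$, and
$v:=(I+H_B)^{-1}B$. By~\eqref{eq:H},
$\langle A,v\rangle-\langle B,u\rangle=\langle A-B,u*v\rangle$, whence
\begin{align*}
   Q(A)-Q(B)&=\langle A-B,\,u+v-u*v\rangle\\
      &=\langle A,A\rangle-\langle B,B\rangle
         -\langle A-B,\,H_Au+H_Bv+u*v\rangle .
\end{align*}
The functions $H_Au$, $H_Bv$, and $u*v$ are bounded pointwise by
$R^2/(1-\theta)^2$. With $E(x):=\int_x^{x+\de}|F|^2$ we also have
\[
   |\langle A,A\rangle-\langle B,B\rangle|\le E(x),\qquad
   \|A-B\|_{L_1}\le\Delta_F(\de)+\int_{1-\de}^1|F|,
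\]
and the last integral is at most $\de+E(1-\de)$. It remains to bound $E$ on
$[0,1-\de]$. Since $(0,1)$ contains at least $1/(2\de)$ disjoint intervals
of length $\de$, the minimum of $E$ is at most $2\de R^2$. The total
variation of $E$ is
\[
   \int_0^{1-\de}\bigl||F(t+\de)|^2-|F(t)|^2\bigr|\,dt\le2R\,\Delta_F(\de).
\]
Thus $E\lesssim\de+\Delta_F(\de)$, and~\eqref{eq:mod} follows.

The Neumann series for $Q(F_x)$ converges uniformly in $x$ and in
$F\in\sD^s(\theta,R)$, so $\Sigma$ is analytic as a mapping into $L_2(0,1)$.
It is locally bounded in $W^s$, and the functionals $\langle\cdot,v\rangle$
with $v\in L_2(0,1)$ are dense in the dual of $W^s$. Hence $\Sigma$ is
weakly analytic, and therefore analytic, as a mapping into $W^s$
\cite[App.~A]{PT}. Lastly, for $\eps:=(1-\theta)/2$ the $\eps$-neighbourhood
of $\sD^s(\theta,R)$ lies in $\sD^s(\theta+\eps,R+\eps)$, where $\Sigma$ is
bounded. By the Cauchy inequality the derivative of $\Sigma$ is bounded on
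the convex set $\sD^s(\theta,R)$, which gives Lipschitz continuity.
\end{proof}

\section{Reconstruction from two spectra}\label{sec:two}

By Lemmas~\ref{lem:psi} and~\ref{lem:g}, formulae \eqref{eq:g}
and~\eqref{eq:F} define a mapping $f\mapsto F(f)$ that is entire in every
$W^s$, $s\in[0,1]$. We have to show that it produces the right kernel.

\begin{lemma}\label{lem:two}
There is $\theta=\theta(h,r)<1$ such that, for every $f\in\sN^0(h,r)$, we
have $\|H_{F(f)}\|\le\theta$, and $\Sigma(F(f))$ is a real function whose
two spectra are represented by $f$.
\end{lemma}

\begin{proof}
Suppose first that only finitely many $\rho_n$ are nonzero. By Theorem~A the
data belong to a regular $\si$. Let $d_0(x)$ and $d_1(x)$ be the distances
from $x\in\bR$ to the sets $\{\om_{2n}\}_{n\in\bZ}$ and
$\{\om_{2n-1}\}_{n\in\bZ}$. Both are at most $\pi/2+r$, and their sum is at
least $\min\{h,1\}$. Lemma~\ref{lem:prod} therefore gives
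\[
   C^2+S^2\asymp d_1^2+d_0^2\asymp1\qquad\text{on }\bR .
\]
By Lemma~\ref{lem:reg}, it is enough to check that $G=\tanh_*g$ on $(0,1)$.

The finite sum~\eqref{eq:g} defines a bounded function $g$ on $(0,\infty)$,
and $|g^{*k}(x)|\le\|g\|_\infty^kx^{k-1}/(k-1)!$. So $\tanh_*g$ grows at
most exponentially, and for large $\im z$ its transform is
$\tau:=\tanh\hat g$. The Frullani integral
\[
   \int_0^\infty\frac{\cos\pi nx-\cos2\om_nx}{x}\,\re^{2\ri zx}\,dx
   =\frac12\log\frac{z^2-\om_n^2}{z^2-(\pi n/2)^2}
\]
and~\eqref{eq:prod} show that $S/C=\re^{2\hat g}\tan z$. With
$w:=\re^{2\ri z}$ this reads
\[
   \frac{\ri S}C=\frac{w-1}{w+1}\cdot\frac{1+\tau}{1-\tau},
   \qquad\text{so that}\qquad
   \hat G=w-\frac{w-\tau}{1-w\tau}
\]
by~\eqref{eq:G}. Equivalently, $\hat G-\tau=w\,\tau\hat G-w^2\tau$.
Multiplying a transform by $w$ shifts the function to the right by $1$.
Hence $G-\tanh_*g$ vanishes on $(0,1)$, as required.

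For an arbitrary $f\in\sN^0(h,r)$, let $f_N$ be the $N$-th partial sum of
its sine series. The only new gap, $\pi/2-\rho_N$, exceeds $h$ for large
$N$, and then $f_N\in\sN^0(h,r)$. Since $F(f_N)\to F(f)$ in $L_2(0,1)$, we
get $\|H_{F(f)}\|\le\theta$, and $\Sigma(F(f_N))\to\Sigma(F(f))$ in
$L_2(0,1)$ by Lemma~\ref{lem:Sigma}. The eigenvalues pass to the limit, as
noted in Subsection~\ref{ssec:data}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have $\sN^s(h,r)\subset\sN^0(h,r)$. By Lemma~\ref{lem:two} and
uniqueness, the inverse spectral mapping is $f\mapsto\Sigma(F(f))$. The
entire mapping $f\mapsto F(f)$ is Lipschitz continuous on $\sN^s(h,r)$ and
sends this set into some $\sD^s(\theta,R)$ with $\theta<1$. There $\Sigma$
is analytic and Lipschitz continuous by Lemma~\ref{lem:Sigma}.
\end{proof}

\section{Reconstruction from a spectrum and norming
constants}\label{sec:norm}

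For the data $(f,\be)$ we replace \eqref{eq:g} and~\eqref{eq:F} by
\begin{equation}\label{eq:p}
   p(x):=\sum_{n=1}^\infty(2\cos2\pi nx-\al_n\cos2\om_{2n}x),\qquad
   F(x):=\sum_{k=1}^\infty p^{*k}(1-x).
\end{equation}
Since $\rho_{2n-1}=0$, we have $p=2xg-\gamma$ in the notation of
Lemma~\ref{lem:g}. Hence $(f,\be)\mapsto F$ is the restriction of an entire
mapping from $W^s\times\ell_2^s$ into $W^s$. Theorem~\ref{thm:norm} now
follows from the next lemma in the same way as Theorem~\ref{thm:two}
followed from Lemma~\ref{lem:two}.

\begin{lemma}
There is $\theta<1$ such that, for all
$(f,\be)\in\sL^0(h,r)\times\sA^0(h',r')$, the function $F$ of~\eqref{eq:p}
satisfies $\|H_F\|\le\theta$, and $\si(x):=-\Sigma(F)(1-x)$ is real, obeys
\eqref{eq:const}, and has the spectral data $(\la_n)$, $(\al_n)$.
\end{lemma}

\begin{proof}
\emph{Reduction.} We may assume that $(\rho_n)$ and $(\be_n)$ have finite
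support and $\sum\be_n=0$. Indeed, truncate both sequences, and cancel the
sum $B$ of the retained $\be_n$ by putting $-B/L$ in the next $L$ places,
with $L$ large. This approximates $(f,\be)$ within
$\sL^0(h,r)\times\sA^0(h',r'+1)$, and all the assertions pass to the limit
as in Lemma~\ref{lem:two}.

\emph{A potential with the given data.} Put $\al_0:=2$,
$\al_{-n}:=\al_n$, and
\[
   M(z):=\frac1z+\sum_{n=1}^\infty\frac{\al_nz}{z^2-\la_n}
        =\frac12\,\mathrm{V.p.}\sum_{n\in\bZ}\frac{\al_n}{z-\om_{2n}} .
\]
This odd function is nonreal off $\bR$ and decreases from $+\infty$ to
$-\infty$ between adjacent poles. So its zeros are simple and can be written
as $\pm\sqrt{\mu_n}$ with $0<\mu_1<\la_1<\mu_2<\dots$. The difference
$M(z)-\cot z$ is rational, and it is $O(z^{-3})$ because $\sum\be_n=0$.
Thus $\sqrt{\mu_n}=\pi(n-\frac12)+O(n^{-3})$, and Theorem~A provides a
regular $\tilde\si$ with the spectra $(\la_n)$ and $(\mu_n)$. Below, $y$,
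$S$, $C$, and $G$ refer to $\tilde\si$. The even entire functions $C$ and
$SM$ are of exponential type and have the same zeros, and their ratio tends
to $1$ as $z\to\ri\infty$. Hence $C=SM$.

Let $\si(x):=-\tilde\si(1-x)$. The substitution $x\mapsto1-x$ takes
solutions of~\eqref{eq:sys} for $\tilde\si$ into solutions for $\si$ and
changes the sign of the quasi-derivative. So $\si$ has the Dirichlet
spectrum $(\la_n)$, and~\eqref{eq:const} holds since $zC/S=zM\to1$ as
$z\to0$. For $\om=\om_{2n}$, the eigenfunction defining the norming constant
of $\si$ is $-y(1-x,\om)/C(\om)$. The Lagrange identity gives
$2\|y(\cdot,\om)\|_0^2=S'(\om)C(\om)$, so this constant equals
$2C(\om)/S'(\om)=2\operatorname{Res}_{\om}M=\al_n$.

\emph{The uniform bound.} Let $x\in\bR$ and $z=x+\ri$, and let $\om_{2k}$ be
a pole of $M$ nearest to $x$, at a distance $d>0$. The poles are uniformly
separated, so the Cauchy--Schwarz inequality yields
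\begin{align*}
   M(z)-\cot z&=\sum_{n\in\bZ}\Bigl(\frac{\al_n-2}{2(z-\om_{2n})}
        +\frac{\rho_{2n}}{(z-\om_{2n})(z-\pi n)}\Bigr)=O(1),\\
   M(x)-M(z)&=\sum_{n\in\bZ}\frac{\ri\al_n}{2(x-\om_{2n})(z-\om_{2n})}
        =\frac{\al_k}{2(x-\om_{2k})}+O(1),
\end{align*}
with constants depending only on $h$, $r$, $r'$. Therefore
$d|M(x)|=\al_k/2+O(d)$. As $\al_k\asymp1$ and $d\lesssim1$,
Lemma~\ref{lem:prod} gives
\[
   C^2+S^2=S^2(1+M^2)\asymp(d+d|M|)^2\asymp1\qquad\text{on }\bR .
\]

\emph{The kernel.} Transforming the finite sum $p$ term by term, we get
$2\hat p=\ri(\cot z-M)$. With $w=\re^{2\ri z}$, this and~\eqref{eq:G} give
\[
   \ri M=\frac{1+w}{1-w}-2\hat p,\qquad
   \hat G=w-\frac{\ri M-1}{\ri M+1}
         =\frac{(1-w)^2\hat p}{1-(1-w)\hat p}.
\]
Clear the denominator. The terms containing $w$ do not contribute on
$(0,1)$, so there $G=p+p*G$, that is, $G=\sum_{k\ge1}p^{*k}$. It remains to
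apply Lemma~\ref{lem:reg} to $\tilde\si$.
\end{proof}

\begin{remark}
For the dense set of data used in this proof, \eqref{eq:const} amounts to
$\si(0)=0$. The reconstruction formula of~\cite[Sect.~3]{H} gives
$\si(0)=\sum\be_n=0$ for these data, so it selects the same primitive.
\end{remark}

\appendix

\section{Sobolev spaces and power series}

The spaces $W^s$ form the interpolation scale between $W^0=L_2(0,1)$ and
$W^1$~\cite[Ch.~1]{LM}. They are described by the standard norms
\begin{equation}\label{eq:norm}
   \|u\|_s^2=\|u\|_0^2+
   \begin{cases}
      \int_0^1\Delta_u(\de)^2\de^{-1-2s}\,d\de,&0<s<1,\\[3pt]
      \sup_{0<\de<1}\Delta_u(\de)^2\de^{-2},&s=1,
   \end{cases}
\end{equation}
where $\Delta_u(\de)=\|u(\cdot+\de)-u\|_{L_2(0,1-\de)}$. Multiplication by
$x$ and the reflection $u(x)\mapsto u(1-x)$ are bounded in every $W^s$.

For $v\in L_2(-1,1)$ put $(Vu)(x):=\int_0^1v(x-t)u(t)\,dt$. If $u\in W^1$,
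then $(Vu)'(x)=(Vu')(x)+u(0)v(x)-u(1)v(x-1)$. Hence the estimate
\begin{equation}\label{eq:conv}
   \|Vu\|_s\lesssim\|v\|_{L_2(-1,1)}\|u\|_s
\end{equation}
holds for $s=0$ and $s=1$, and, $V$ being linear, for all $s\in[0,1]$.

In the next two lemmas the mappings are sums of bounded homogeneous
polynomials, and the series converge uniformly on bounded sets. Such
mappings are entire.

\begin{lemma}\label{lem:psi}
If $\psi(\zeta)=\sum_{k\ge1}a_k\zeta^k$ has bounded coefficients, as is the
case for $\tanh\zeta$ and $\zeta/(1-\zeta)$, then $u\mapsto\psi_*u$ is
entire in $W^s$ for every $s\in[0,1]$.
\end{lemma}

\begin{proof}
From $|u^{*(k+1)}(x)|^2\le\|u\|_0^2\int_0^x|u^{*k}|^2$ we get by induction
$\int_0^x|u^{*k}|^2\le\|u\|_0^{2k}x^{k-1}/(k-1)!$. Now~\eqref{eq:conv}, with
$v=u^{*k}$ extended by zero, gives
$\|u^{*(k+1)}\|_s\lesssim\|u\|_s^{k+1}/\sqrt{(k-1)!}$.
\end{proof}

\begin{lemma}\label{lem:g}
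Let $\om_n$ be given by~\eqref{eq:rho}. The function $g$ of~\eqref{eq:g} and
the function $\gamma(x):=\sum_{n\ge1}\be_n\cos2\om_{2n}x$, defined first for
finitely supported $(\rho_n)$ and $(\be_n)$, extend by continuity to all
$f\in W^0$ and $\be\in\ell_2$. For every $s\in[0,1]$ the resulting mappings
\[
   W^s\ni f\mapsto g\in W^s,\qquad
   W^s\times\ell_2^s\ni(f,\be)\mapsto\gamma\in W^s
\]
are entire.
\end{lemma}

\begin{proof}
If $b\in\ell_2(\bZ)$ and $v(x):=\sum_{n\in\bZ}b_n\re^{\ri\pi nx}$, then
\[
   2\ri\sum_{n\in\bZ}b_n\rho_n\re^{\ri\pi nx}
   =\int_0^1v(x+t)f(t)\,dt-\int_0^1v(x-t)f(t)\,dt .
\]
Replacing $t$ by $1-t$ in the first integral and using~\eqref{eq:conv}, we
obtain
\begin{equation}\label{eq:mult}
   \Bigl\|\sum_{n\in\bZ}b_n\rho_n\re^{\ri\pi nx}\Bigr\|_s
   \lesssim\|b\|_{\ell_2}\|f\|_s .
\end{equation}
Put $\be_0:=0$, $\be_{-n}:=\be_n$ and expand
$\re^{2\ri\om_nx}=\re^{\ri\pi nx}\re^{2\ri\rho_nx}$ in powers of $\rho_n$:
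\begin{align*}
   g(x)&=-\frac12\sum_{k=1}^\infty\frac{(2\ri)^kx^{k-1}}{k!}
          \sum_{n\in\bZ}(-1)^n\rho_n^k\,\re^{\ri\pi nx},\\
   \gamma(x)&=\frac12\sum_{k=0}^\infty\frac{(2\ri x)^k}{k!}
          \sum_{n\in\bZ}\be_n\rho_{2n}^k\,\re^{2\ri\pi nx}.
\end{align*}
The first terms of these series are $-f(1-x)$ and
$\sum_{n\ge1}\be_n\cos2\pi nx$; they are bounded linear mappings into $W^s$.
For the other terms, \eqref{eq:mult} and
$\|(\rho_n)\|_{\ell_2(\bZ)}=\|f\|_0$ give the bounds $c^k\|f\|_s^k/k!$ and
$c^k\|\be\|_{\ell_2}\|f\|_s^k/k!$ respectively, with $c$ depending only
on~$s$.
\end{proof}

\section{An estimate for canonical products}

\begin{lemma}\label{lem:prod}
Let $Z$ be the set of all even or of all odd integers. Let
$\om_n=\pi n/2+\rho_n$, $n\in Z$, be real numbers such that
$\om_{-n}=-\om_n$, $\sum\rho_n^2\le r^2$, and $|\om_n-\om_k|\ge h>0$ for
$n\ne k$. Let $P$ be the product $S$ or $C$ of~\eqref{eq:prod} with these
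zeros, and let $d(x)$ be the distance from $x$ to $\{\om_n\}_{n\in Z}$. Then
$|P(x)|\asymp d(x)$ on $\bR$, with constants depending only on $h$ and $r$.
\end{lemma}

\begin{proof}
Let $P_0$ be $\sin$ or $\cos$ respectively, and put $z=x+\ri$. Then
$P(z)/P_0(z)=\prod_{n\in Z}(z-\om_n)/(z-\pi n/2)$. Since
$\bigl|\log|a/b|\bigr|\le|a-b|(|a|^{-1}+|b|^{-1})$, separation and the
Cauchy--Schwarz inequality give
\[
   \Bigl|\log\frac{|P(z)|}{|P_0(z)|}\Bigr|
   \le\sum_{n\in Z}|\rho_n|
      \Bigl(\frac1{|z-\om_n|}+\frac1{|z-\pi n/2|}\Bigr)\lesssim1 .
\]
Thus $|P(x+\ri)|\asymp1$. Next,
\[
   \frac{|P(x)|^2}{|P(x+\ri)|^2}
   =\prod_{n\in Z}\frac{(x-\om_n)^2}{1+(x-\om_n)^2}.
\]
A zero nearest to $x$ contributes $d^2/(1+d^2)\asymp d^2$, because
$d\le\pi/2+r$. The other zeros are $h$-separated and lie at least $h/2$ away
from $x$. The sum of $(x-\om_n)^{-2}$ over them is therefore $\lesssim1$,
and the product of their factors is $\asymp1$.
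\end{proof}

\end{document}
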